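# Homogenization and large deviations of slow-fast systems with a fractional fast motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a fully coupled slow-fast system in which both components are driven by a fractional Brownian motion with Hurst index $H>1/2$. The fast motion is an elliptic equation on a torus, with multiplicative noise. It is not Markovian and we do not assume that it is contractive. We prove that its asymptotic velocity depends smoothly on a constant forcing of the noise, and that this response function replaces the Poisson equation of the classical theory. For fixed noise intensity, the slow motion converges in probability to a fractional equation whose diffusion coefficient is the linear response. For small noise, we obtain a Large Deviation Principle in the whole homogenization regime. In the critical regime the rate function involves the full nonlinear response, and the matching lower bound is proved under a structural condition. The results apply to fractional diffusions in periodic media, where the effective diffusivity is discontinuous at $H=1/2$ even for additive noise.

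## 1 Introduction

This paper concerns the typical behavior and the rare events of the multiscale system

$$
\left\{\begin{aligned}
dX_t&=\Big[\tfrac1\gamma b(X_t,Y_t)+c(X_t,Y_t)\Big]dt+\sqrt\epsilon\,\sigma(X_t,Y_t)\,dB^H_t,\\
dY_t&=\tfrac1\eta\Big[f(X_t,Y_t)+\gamma g(X_t,Y_t)\Big]dt+\tfrac1{\eta^H}\,\tau(X_t,Y_t)\,dB^H_t,\\
X_0&=x_0\in\mathbb R^m,\qquad Y_0=y_0\in\mathbb T^d,\qquad \gamma:=\eta^{1-H}/\sqrt\epsilon .
\end{aligned}\right. \tag{1.1}
$$

Here $B^H$ is a $k$-dimensional fractional Brownian motion (fBm) with $H\in(1/2,1)$, and the integrals are Young integrals. The parameter $\epsilon$ is the noise intensity and $\eta$ is the time scale of the fast motion $Y$. Depending on $\sigma$ and $\tau$, the noises in the two equations may be independent, correlated or identical.

The main example is a fractional diffusion in a locally periodic medium of period $\delta=\sqrt\epsilon\,\eta^H$:

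$$
dX_t=\Big[\tfrac1\gamma b\big(X_t,\tfrac{X_t}\delta\big)+c\big(X_t,\tfrac{X_t}\delta\big)\Big]dt+\sqrt\epsilon\,\sigma\big(X_t,\tfrac{X_t}\delta\big)dB^H_t. \tag{1.2}
$$

It corresponds to $Y=X/\delta$ and $(f,g,\tau)=(b,c,\sigma)$.

For $H=1/2$, the homogenization of such systems is classical [2, 24]. Their large deviations were obtained by Baldi [1], Freidlin and Sowers [10], Dupuis and Spiliopoulos [7] and Spiliopoulos [27]. The answer depends on the limit of $\gamma$. It is expressed through the generator of the fast motion, by a Poisson equation or by an ergodic control problem.

For $H>1/2$, Hairer and Li [15] proved an averaging principle when the slow motion is fractional and the fast motion is an Itô diffusion. Gailus and Gasteratos [12] proved a Large Deviation Principle (LDP) in this mixed setting, and found that the rate function can be discontinuous at $H=1/2$. Related large and moderate deviation results are in [5, 18, 29, 30]. In all of these works the fast equation is driven by a Brownian motion. System (1.1) is the model of [12], placed on a torus, with that Brownian motion replaced by an fBm and with all coefficients depending on both variables.

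Less is known when the fast motion is itself fractional, since it then has no generator on $\mathbb T^d$. Its ergodic theory was developed in [14, 16, 8], where the convergence rates obtained without contractivity are polynomial. Li and Sieber [20] proved an averaging principle with feedback, for additive fast noise and a nearly contractive drift. Gehringer and Li [13] obtained limit theorems for a fractional Ornstein–Uhlenbeck fast process without feedback. We know of no homogenization theorem or LDP in the literature for the coupled system (1.1).

Our results are stated in terms of one function. Freeze the slow variable, add a constant drift $v$ to the noise, and let $V$ be the resulting asymptotic velocity of the slow motion. We prove the following.

1. The function $V$ exists and is smooth, under ellipticity alone (Proposition 3.1).
2. For $\epsilon=1$ and under a centering condition, $X$ converges in probability to an equation driven by $B^H$ with diffusion coefficient $\nabla_vV|_{v=0}$ (Theorem 3.1).
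3. If $\epsilon\to0$ and $\gamma\to0$, then $X$ satisfies the LDP of that equation, with no further restriction on $H,\epsilon,\eta$. If $\gamma$ has a positive limit, the control enters the rate function nonlinearly, through $V$ (Theorem 3.2).

In the last case our upper bound is general. The matching lower bound needs Condition 4 below, which holds for (1.2) in purely periodic media, for additive noise, and for scalar equations.

The proofs rest on a splitting of the noise. On the fast time scale, an fBm is the sum of a process with independent unit blocks and an independent Gaussian process $Z$ that carries the memory. Given $Z$, the system is a Markov chain in a time-dependent environment. The fluctuations of this chain are diffusive, and hence negligible, so the chain can be replaced by its conditional mean. This mean is a smooth, almost local functional of $Z$, even if the trajectories of $Y$ are chaotic. Gaussian isoperimetry then reduces the LDP to a law of large numbers that is uniform over Cameron–Martin shifts of $Z$.

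Several of these ideas have a history. The splitting is a form of Berman's local nondeterminism [3], and similar decompositions are used for the Gaussian free field [26]. Bolthausen and Deuschel [4] showed that strongly correlated Gaussian fields achieve their cheapest deviations by slowly varying shifts. The isoperimetric approach to large deviations follows Ledoux [19], and the dominance of the first Wiener chaos under long memory goes back to Taqqu [28].

Section 2 contains the preliminaries and assumptions, and Section 3 the main results. Section 4 studies the frozen fast motion. Section 5 treats the controlled dynamics and proves Theorem 3.1. The LDP is proved in Section 6. Section 7 compares the results with the case $H=1/2$, and Section 8 lists what remains open. Appendix A contains an estimate for large forcing.

## 2 Notation, assumptions and preliminaries

We set $\mathcal X=\mathbb R^m$ and $\mathcal Y=\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and identify functions on $\mathcal Y$ with periodic functions. We write $\operatorname{osc}\varphi=\sup_{y,y'}|\varphi(y)-\varphi(y')|$ and $\tau^+=\tau^T(\tau\tau^T)^{-1}$. The symbol $\lesssim$ hides a constant independent of $\epsilon$ and $\eta$. We fix $T>0$ and

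$$\beta\in(\tfrac12,H),\qquad p=1/\beta\in(1,2),\qquad q=1/(1-H)>2 .$$

Let $\mathcal W$ be the closure, in the $\beta$-Hölder norm $\|\cdot\|$, of the smooth paths $[0,1]\to\mathbb R^k$ starting at $0$. For a path $\omega$ on $\mathbb R$, put $\theta_n\omega=\omega_{n+\cdot}-\omega_n$. The *block* $\omega^n$ is the restriction of $\theta_n\omega$ to $[0,1]$. The path $t\mapsto vt$ is denoted by $v\,\mathrm{id}$.

### 2.1 Fractional Brownian motion and its Cameron–Martin space

Let $B$ be a two-sided fBm. Its derivative has spectral density proportional to $|\cdot|^{1-2H}$. Hence its Cameron–Martin space $\mathcal H$ consists of the absolutely continuous paths with $h_0=0$, $\dot h\in L^q(\mathbb R)$ and

$$\|h\|_{\mathcal H}^2=c_H\iint_{\mathbb R^2}\frac{|\dot h_t-\dot h_s|^2}{|t-s|^{2H}}\,ds\,dt<\infty .$$

The fractional Sobolev and Hardy inequalities [6, 9] read

$$\|\dot h\|_{L^q}\lesssim\|h\|_{\mathcal H},\qquad \sup_{s\in\mathbb R}\int_{\mathbb R}|\dot h_t|^2|t-s|^{1-2H}dt\lesssim\|h\|^2_{\mathcal H}. \tag{2.1}$$

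Since $\|h^n\|\le\|\dot h\|_{L^q[n,n+1]}$, we obtain, for finite $I\subset\mathbb Z$,

$$\sum_{n\in\mathbb Z}\|h^n\|^q\lesssim\|h\|_{\mathcal H}^q,\qquad \sum_{n\in I}\|h^n\|^2\lesssim|I|^{2H-1}\|h\|_{\mathcal H}^2. \tag{2.2}$$

Let $v_n=h_{n+1}-h_n$. The Sobolev–Poincaré inequality on the intervals $[n,n+2]$ bounds $\sum_n(\|h^n-v_n\mathrm{id}\|^2+|v_{n+1}-v_n|^2)$ by $C\|h\|^2_{\mathcal H}$. Therefore

$$\sum_{n\in\mathbb Z}\|h^{n-i}-v_n\mathrm{id}\|^2\lesssim(1+i)^2\|h\|^2_{\mathcal H},\qquad i\ge0. \tag{2.3}$$

If $\Pi$ averages over the cells of a partition of mesh at most $\varrho$, Jensen's inequality gives

$$\|\dot h-\Pi\dot h\|_{L^2}\lesssim\varrho^{H-1/2}\|h\|_{\mathcal H}. \tag{2.4}$$

In particular, $h\mapsto\dot h$ is compact from $\mathcal H$ to $L^2[0,T]$.

For a centered Gaussian process $Z$ with Cameron–Martin unit ball $\mathcal O$, we use Borell's inequality [19] and the $L^r$ Poincaré inequality [25]:

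$$\mathbb P(Z\in\mathcal A)\ge\tfrac12\ \Longrightarrow\ \mathbb P(Z\notin\mathcal A+t\mathcal O)\le e^{-t^2/2}, \tag{2.5}$$

$$\|G-\mathbb EG\|_{L^r}\le C_r\Big\|\sup_{h\in\mathcal O}|D_hG|\Big\|_{L^r},\qquad G\in\mathbb D^{1,r},\ r\ge2. \tag{2.6}$$

**Lemma 2.1.** *There is $\kappa>0$ such that $B$ can be realized as $B=\xi+Z$, where $\xi$ and $Z$ are independent centered Gaussian processes with the following properties.*

*(i) The blocks $\xi^n$ are independent copies of $\kappa B|_{[0,1]}$.*

*(ii) The blocks $Z^n$ form a stationary ergodic sequence in $\mathcal W$, and the Cameron–Martin unit ball of $Z$ is contained in that of $\mathcal H$.*

*Proof.* Let $\varphi$ be a compactly supported step function and put $s_n^2=\operatorname{Var}\int_n^{n+1}\varphi\cdot dB$. By duality, there is $h^{(n)}\in\mathcal H$ with

$$\|h^{(n)}\|^2_{\mathcal H}=\int_n^{n+1}\varphi\cdot\dot h^{(n)}dt=s_n^2 .$$

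Define $h$ by $\dot h=\dot h^{(n)}$ on $[n,n+1)$. In the double integral defining $\|h\|_{\mathcal H}^2$, pairs in the same unit interval contribute at most $\sum s_n^2$. The other pairs contribute at most

$$C\sum_n\int_n^{n+1}|\dot h^{(n)}_t|^2\operatorname{dist}(t,\mathbb Z)^{1-2H}dt\lesssim\sum_ns_n^2,$$

by Hardy's inequality. Thus

$$\sum_ns_n^2=\int\varphi\cdot\dot h\,dt\lesssim\Big(\operatorname{Var}\int\varphi\cdot dB\Big)^{1/2}\Big(\sum_ns_n^2\Big)^{1/2}.$$

For small $\kappa$, the covariance of $B$ therefore dominates that of $\xi$. We let $Z$ have the difference as its covariance. This is again dominated by the covariance of $B$, which gives the path regularity and the inclusion of unit balls. It is invariant under integer shifts. Between distinct blocks it agrees with the covariance of $B$, and so tends to zero. Hence $(Z^n)$ is mixing. ∎

### 2.2 Assumptions

The asymptotic parameter is $\eta\to0$. We take $\epsilon=\epsilon(\eta)\in(0,1]$ and assume that $\gamma\to\gamma_*\in[0,\infty)$. We call $\gamma_*=0$ *Regime 1* and $\gamma_*>0$ *Regime 2*. The first two conditions are always in force.

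**Condition 1.** The functions $b,c,\sigma,f,g,\tau$ are smooth on $\mathcal X\times\mathcal Y$, and bounded together with each of their derivatives.

**Condition 2.** The matrix $\tau\tau^T$ is uniformly positive definite.

For $w=(\lambda,v)\in\mathbb R\times\mathbb R^k$, put $b^w=b+\lambda c+\sigma v$ and $f^w=f+\lambda g+\tau v$. For $\delta\in[0,1]$ and a driving path $\omega$, consider

$$
\begin{aligned}
dA_t&=b^w(x+\delta A_t,Y_t)\,dt+\sigma(x+\delta A_t,Y_t)\,d\omega_t,& A_0&=0,\\
dY_t&=f^w(x+\delta A_t,Y_t)\,dt+\tau(x+\delta A_t,Y_t)\,d\omega_t,& Y_0&=y.
\end{aligned} \tag{2.7}
$$

Take $\delta=\sqrt\epsilon\,\eta^H=\eta/\gamma$, $w=(\gamma,0)$ and $\omega_t=B_t:=\eta^{-H}B^H_{\eta t}$. Then $(x+\delta A,Y)$ is the system (1.1) on the fast time scale. We call (2.7) with $\delta=0$ the *frozen system*. The *response function* is

$$V(x,w)=\lim_{n\to\infty}\tfrac1n\,\mathbb EA_n,\qquad \delta=0,\quad\omega=B. \tag{2.8}$$

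The existence of this limit is part of Proposition 3.1.

**Condition 3** (assumed in Regime 1 only)**.** $V(x,0)=0$ for every $x$.

This is the usual centering of the singular terms. It holds, for instance, if $b,f$ are odd and $\sigma,\tau$ are even in $y$, by the symmetry $(A,Y,B)\mapsto(-A,-Y,-B)$.

**Condition 4** (used only for the lower bound in Regime 2)**.** One of the following holds: (i) $f,g,\tau$ do not depend on $x$; (ii) $\tau$ does not depend on $y$; (iii) $d=k=1$.

### 2.3 Young differential equations

We recall the standard estimates for (2.7); see [17, 23] and [11, Chapters 10–11]. They follow by cutting $[0,1]$ into $C(1+|w|+\|\omega\|^p)$ intervals, on each of which the rescaled driver is small.

**Lemma 2.2.** *On $[0,1]$, the solution of (2.7) is a smooth function, in the Fréchet sense, of $(\delta,x,w,y,\omega)$ with $\omega\in\mathcal W$. It satisfies*

$$\sup_{t\le1}|A_t|\lesssim1+|w|+\|\omega\|^p. \tag{2.9}$$

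*For $|w|\le\Lambda$, each derivative of the solution is bounded by $C\exp(C\|\omega\|^p)$, where $C$ depends on $\Lambda$ and on the order. The same bound holds for the $\beta$-Hölder norms of $Y$ and, in the frozen system, of $J_t=\partial_yY_t$ and $J_t^{-1}$.*

We also need the Young–Loève inequality for sums. Let $\Theta_n$ be $C^1$ functions on $\{|x|\le R\}$, and put

$$[\Theta]_R=\sup_{n<n'}\frac{\|\Theta_{n'}-\Theta_n\|_{C^1(|x|\le R)}}{(\eta(n'-n))^{\beta}} .$$

Since $\beta+1/p>1$, for points $x_n,\dots,x_{n'-1}$ in this ball we have

$$\Big|\sum_{j=n}^{n'-1}(\Theta_{j+1}-\Theta_j)(x_j)\Big|\lesssim[\Theta]_R\,(\eta(n'-n))^\beta\big(1+\|(x_j)\|_{p\text{-var}}\big). \tag{2.10}$$

## 3 Response function and main results

**Proposition 3.1.** *The limit (2.8) exists and does not depend on $y$. The function $V$ is smooth, each of its derivatives is bounded on $\mathcal X\times\{|w|\le\Lambda\}$ for every $\Lambda$, and $|V(x,w)|\lesssim1+|w|$.*

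Define the effective coefficients

$$\bar c_H(x)=\partial_\lambda V(x,0),\qquad \mathcal Q_H(x)=\nabla_vV(x,0),$$

and, for $a\in\mathbb R^k$, the effective velocities

$$\mathcal V_\gamma(x,a)=\tfrac1\gamma V\big(x,(\gamma,\gamma a)\big)\quad(\gamma>0),\qquad \mathcal V_0(x,a)=\bar c_H(x)+\mathcal Q_H(x)a .$$

In both regimes, Proposition 3.1 (together with Condition 3 in Regime 1) gives

$$|\mathcal V_\gamma(x,a)|+|\mathcal V_{\gamma_*}(x,a)|\lesssim1+|a|,\qquad \mathcal V_\gamma\to\mathcal V_{\gamma_*}\ \text{locally uniformly}. \tag{3.1}$$

Our first theorem describes the typical behavior at fixed noise intensity. Here $\gamma=\eta^{1-H}\to0$.

**Theorem 3.1.** *Let $\epsilon=1$ and assume Conditions 1–3. As $\eta\to0$, $X$ converges in probability in $C([0,T];\mathcal X)$ to the solution of*

$$d\bar X_t=\bar c_H(\bar X_t)\,dt+\mathcal Q_H(\bar X_t)\,dB^H_t,\qquad\bar X_0=x_0. \tag{3.2}$$

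For $u\in\mathcal H$, consider the controlled equation

$$\phi_t=x_0+\int_0^t\mathcal V_{\gamma_*}(\phi_s,\dot u_s)\,ds,\qquad t\in[0,T]. \tag{3.3}$$

With the convention $\inf\varnothing=\infty$, define

$$S_{x_0}(\phi)=\inf\Big\{\tfrac12\|u\|_{\mathcal H}^2:\ u\in\mathcal H,\ (\phi,u)\text{ satisfies (3.3)}\Big\}.$$

**Theorem 3.2.** *Let $\epsilon\to0$. Assume Conditions 1 and 2, and Condition 3 in Regime 1.*

*(i) $S_{x_0}$ has compact sublevel sets in $C([0,T];\mathcal X)$, and for every closed set $\mathcal C$,*

$$\limsup\epsilon\log\mathbb P(X\in\mathcal C)\le-\inf_{\mathcal C}S_{x_0}.$$

*(ii) If (3.3) has a unique solution $\phi$ for the control $u$, then for every neighborhood $\mathcal U$ of $\phi$,*

$$\liminf\epsilon\log\mathbb P(X\in\mathcal U)\ge-\tfrac12\|u\|^2_{\mathcal H}.$$

*This applies whenever $\dot u$ is bounded.*

*(iii) In Regime 1, and in Regime 2 under Condition 4, $X$ satisfies the LDP in $C([0,T];\mathcal X)$ with speed $1/\epsilon$ and good rate function $S_{x_0}$.*

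**Remark 1.** In Regime 1, $S_{x_0}$ is the small-noise rate function of (3.2). Thus homogenization and large deviations commute whenever $\eta^{2-2H}\ll\epsilon$. If $\mathcal Q_H$ is square and invertible, then

$$S_{x_0}(\phi)=\tfrac12\Big\|\int_0^\cdot\mathcal Q_H(\phi_s)^{-1}\big[\dot\phi_s-\bar c_H(\phi_s)\big]ds\Big\|^2$$

for absolutely continuous $\phi$ starting at $x_0$, where the norm is the Cameron–Martin norm of fBm on $[0,T]$.

**Remark 2.** Take $b=\sigma=g=0$, so that $\dot X=c(X,Y)$. Theorem 3.1 is then an averaging principle with feedback for a non-contractive fractional fast motion. Theorem 3.2 with $\epsilon=\eta^{2-2H}$ describes the deviations from it. Their speed is $\eta^{2H-2}$, whereas the Markovian speed is $\eta^{-1}$.

## 4 The frozen fast motion

Fix $\Lambda$ and an integer $r_0\ge3$. In this section $|w|\le\Lambda$, constants may depend on $\Lambda$ and $r_0$, and $K(z)=C\exp(C\|z\|^p)$ with $C$ large. For $z\in\mathcal W$, solve the frozen system on $[0,1]$ with driver $\omega=z+\xi^0$, and set

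$$P_{x,w,z}\varphi(y)=\mathbb E\varphi(Y_1),\qquad \alpha_{x,w,z}(y)=\mathbb EA_1 .$$

**Lemma 4.1.** *(i) The function $\alpha$ is smooth in $(x,w,z,y)$. It and its derivatives up to order $r_0$ are bounded by $K(z)$.*

*(ii) For smooth $\varphi$, the derivatives of $P_{x,w,z}\varphi(y)$ in $(x,w,z,y)$ of orders $1,\dots,r_0$ are bounded by $K(z)\operatorname{osc}\varphi$.*

*(iii) For every $R$ there is $\rho\in(0,1)$ such that, for all $x,w$ and $\|z\|,\|z'\|\le R$,*

$$\operatorname{osc}(P_{x,w,z}P_{x,w,z'}\varphi)\le(1-\rho)\operatorname{osc}\varphi .$$

*Proof.* Since $p<2$, Fernique's theorem bounds any fixed moment of $\exp(C\|z+\xi^0\|^p)$ by a function of the form $K(z)$. Part (i) follows from Lemma 2.2.

(ii) A bounded multilinear form on $\mathcal W$ is Hilbert–Schmidt on the Cameron–Martin space of $\xi^0$. Indeed, its squared Hilbert–Schmidt norm is its second moment on independent copies of $\xi^0$. By Lemma 2.2, the Malliavin–Sobolev norms of $Y_1-y$ and of its derivatives in the parameters are therefore bounded by functions of the form $K(z)$.

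For a unit vector $e$, let $\dot h_s=\tau^+(x,Y_s)J_sJ_1^{-1}e$ on $[0,1]$, and $\dot h=0$ elsewhere. Then

$$D_hY_1=\int_0^1J_1J_s^{-1}\tau(x,Y_s)\dot h_s\,ds=e .$$

Moreover $\|h\|_{\mathcal H}\lesssim\|\dot h\|_{C^\beta[0,1]}\le C\exp(C\|\omega\|^p)$, since $\beta>H-1/2$ and $H<1$. So the inverse of the Malliavin matrix of $Y_1$ is bounded by $C\exp(C\|\omega\|^p)$.

A derivative of $P\varphi$ is a finite sum of terms $\mathbb E[\partial^j\varphi(Y_1)G]$, where $|j|\ge1$ and $G$ is a product of derivatives of $Y_1$. The integration by parts formula [22, Proposition 2.1.4] writes such a term as $\mathbb E[\varphi(Y_1)G']$. It bounds $\mathbb E|G'|$ by a product of Malliavin–Sobolev norms of $G$ and $DY_1$ and moments of the inverse Malliavin matrix. Subtracting a constant from $\varphi$ gives (ii).

(iii) By (ii), there is a fixed ball $U$ around $0\in\mathcal Y$ on which $\psi=P_{x,w,z'}\varphi$ oscillates by at most $\frac12\operatorname{osc}\varphi$. Let $y_t$ be the segment from $y$ to $0$. The driver defined by $\dot\omega^*_t=\tau^+(x,y_t)(\dot y_t-f^w(x,y_t))$ produces this segment, and is uniformly bounded in $C^1$.

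Fix $\beta'\in(1/2,\beta)$. By Lemma 2.2 with exponent $\beta'$, there is a fixed $\iota>0$ such that $Y_1\in U$ whenever $\|z+\xi^0-\omega^*\|_{C^{\beta'}}<\iota$. The paths $\omega^*-z$ range over a relatively compact subset of the closure of smooth paths in $C^{\beta'}$, and $\xi^0$ has full support in that space. Hence $\mathbb P(Y_1\in U)\ge2\rho$ for a uniform $\rho>0$. It follows that

$$\operatorname{osc}P_{x,w,z}\psi\le2\rho\cdot\tfrac12\operatorname{osc}\varphi+(1-2\rho)\operatorname{osc}\varphi. \qquad ∎$$

For a path $z$ on $\mathbb R$, define

$$F_n(x,w,z;y)=P_{x,w,z^{-n}}\cdots P_{x,w,z^{-1}}\,\alpha_{x,w,z^0}(y).$$

By Lemma 2.1, the frozen system driven by $B$ satisfies

$$\mathbb E[A_{n+1}-A_n\mid Z]=F_n(x,w,\theta_nZ;y). \tag{4.1}$$

**Lemma 4.2.** *There is a function $\mathcal K(z)\ge K(z^0)$ such that $\mathcal K(Z)$ has finite moments of all orders and the following holds when $\mathcal K(z)<\infty$. The functions $F_n$ converge to a limit $F(x,w,z)$ that does not depend on $y$, and for $|j|<r_0$,*

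$$
\begin{gathered}
\sup_y|F-F_n|\le\mathcal K e^{-n^{1-H}},\qquad|\partial^j_{x,w}F|\le\mathcal K,\\
|D_h\partial^j_{x,w}F|\le\mathcal K\sum_{i\ge0}e^{-i^{1-H}}\|h^{-i}\|.
\end{gathered} \tag{4.2}
$$

*Here $D_hF$ is the limit of the directional derivatives $D_hF_n$ in $z$. On Cameron–Martin directions it is the Malliavin derivative. Moreover $D_{v\,\mathrm{id}}F=(\nabla_vF)v$, and*

$$|F(x,w,z)|\le C(1+|w|+\|z^0\|^p), \tag{4.3}$$

*with $C$ independent of $\Lambda$.*

*Proof.* Apply (2.5) with $t=n^{1-H}$, and use (2.2). For a large $R_0$,

$$\mathbb P\Big(\sum_{i=1}^n\|Z^{-i}\|^2>R_0^2n\Big)\le e^{-n^{2-2H}/2}. \tag{4.4}$$

Let $\mathcal N_n(z)$ count the pairs $(z^{-2i},z^{-2i+1})$, $1\le i\le n/2$, in which both blocks have norm at most $3R_0$. Outside the event in (4.4), $\mathcal N_n\ge n/3-1$.

For $n\ge1$ we have $F_n-F_{n-1}=(P_{x,w,z^{-n}}-I)F_{n-1}$. By Leibniz' rule, a derivative of order at most $r_0$ is a sum of at most $(n+1)^{r_0}$ products, each with at most $r_0$ differentiated factors. A differentiated factor is bounded by Lemma 4.1(i) or (ii). An undifferentiated transition operator does not increase oscillations. Each counted pair that is left undifferentiated contracts oscillations by $1-\rho$. So $F_n-F_{n-1}$ and its derivatives are bounded by

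$$e_n(z)=C(n+1)^{r_0}\max_{0\le i\le n}K(z^{-i})^{r_0+1}(1-\rho)^{\mathcal N_{n-1}(z)},$$

with an extra factor $\sum_{i\le n}\|h^{-i}\|$ for a derivative in the direction $h$. The same quantity bounds $\operatorname{osc}F_{n-1}$.

Put $e_0=K(z^0)$ and $\mathcal K=\sum_ne^{n^{1-H}}e_n$. By (4.4) and the Cauchy–Schwarz inequality,

$$\|e_n(Z)\|_{L^r}\le C_r\exp(-c_rn^{2-2H})\qquad\text{for every }r<\infty .$$

Thus $\mathcal K(Z)$ has all moments. Summing the telescopic series gives (4.2), and also convergence in $\mathbb D^{1,r}$.

Adding $v\,\mathrm{id}$ to the driver is the same as changing the parameter $v$, which gives the identity for $D_{v\,\mathrm{id}}F$. Finally, $F_n$ is an average of $\alpha_{x,w,z^0}$, so (2.9) gives (4.3). ∎

*Proof of Proposition 3.1.* By (4.1) and stationarity, $\mathbb E[A_{n+1}-A_n]$ converges to

$$V(x,w)=\mathbb EF(x,w,Z).$$

The assertions follow from (4.2) and (4.3), since $\Lambda$ and $r_0$ are arbitrary. ∎

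From now on $r_0=3$ and $N=\lceil T/\eta\rceil$. For $0\le n\le N$, define the fluctuation field

$$\Theta_n(x)=\Theta_n(x,z)=\eta^H\sum_{j<n}\big[F(x,0,\theta_jz)-V(x,0)\big].$$

**Lemma 4.3.** *Let $z=Z$ and $R>0$.*

*(i) $\mathbb E[\Theta]_R$ is bounded as $\eta\to0$.*

*(ii) If $\tilde\Theta_n=\Theta_n-\eta^H\mathcal Q_HB_n$, then $[\tilde\Theta]_R\to0$ in probability.*

*Proof.* Write $F^{(j)}=F(x,0,\theta_jZ)$ and $\mathcal K_j=\mathcal K(\theta_jZ)$. Let $\|h\|_{\mathcal H}\le1$.

(i) The exponents $1/H$ and $q$ are conjugate. By (4.2) and (2.2), for $|l|\le2$,

$$\Big|D_h\sum_{j=n}^{n'-1}\partial_x^lF^{(j)}\Big|\lesssim\Big(\sum_{j=n}^{n'-1}\mathcal K_j^{1/H}\Big)^H .$$

Hence (2.6) gives

$$\|\partial_x^l(\Theta_{n'}-\Theta_n)(x)\|_{L^r}\lesssim(\eta(n'-n))^H\qquad\text{for every }r<\infty .$$

Interpolate $\Theta$ linearly in the time $t=\eta n$. By Kolmogorov's criterion, for $\beta<\beta''<H$ and large $r$, it has bounded moments in $C^{\beta''}_tW^{2,r}_x$ on the ball. This space embeds compactly in $C^\beta_tC^1_x$. This proves (i), and shows that $\tilde\Theta$ is tight in $C_t^\beta C_x^1$.

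(ii) By tightness, it suffices to fix $x$ and $n=\lfloor t/\eta\rfloor$. Since $\eta^H\xi_n=O(\eta^{H-1/2})$ in $L^2$, we may replace $B$ by $Z$. The resulting variable is centered. With $v_j=h_{j+1}-h_j$, its derivative in the direction $h$ is

$$\eta^H\sum_{j<n}\big(\nabla_vF^{(j)}-\mathcal Q_H(x)\big)v_j+O\Big(\eta^H\sum_{j<n}\mathcal K_j\sum_{i\ge0}e^{-i^{1-H}}\|h^{j-i}-v_j\mathrm{id}\|\Big).$$

By (2.3), the second term is $O\big(\eta^H(\sum_{j<n}\mathcal K_j^2)^{1/2}\big)$, which tends to $0$ in $L^2$.

For the first term, put $u_t=\eta^Hh_{t/\eta}$, so that $\|u\|_{\mathcal H}\le1$. Then $\eta^Hv_j=\int_{\eta j}^{\eta(j+1)}\dot u$. Replace $\dot u$ by its averages over cells of $\lfloor\varrho/\eta\rfloor$ steps. By (2.4), the supremum over $h$ of the error is $O(\varrho^{H-1/2})$ in $L^2$. For fixed $\varrho$, there are boundedly many cells and the averages are bounded. As $\mathbb E\nabla_vF^{(j)}=\mathcal Q_H(x)$, the ergodic theorem shows that the supremum over $h$ of what remains tends to $0$ in $L^2$. We conclude by (2.6). ∎

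## 5 Limiting behavior of the controlled dynamics

Fix $M\ge0$. For $\|u\|_{\mathcal H}\le M$, the shift $B^H+u/\sqrt\epsilon$ corresponds on the fast time scale to $B+h$, where

$$h_t=\frac{u_{\eta t}}{\sqrt\epsilon\,\eta^H},\qquad\|h\|_{\mathcal H}=\frac{\|u\|_{\mathcal H}}{\sqrt\epsilon}. \tag{5.1}$$

For a deterministic path $z$, let $(X^{z,u},Y^{z,u})$ be the solution of (1.1) whose driver on the fast time scale is $z+h+\xi$. Only $\xi$ is random here. We put

$$\mathsf X_n=X^{z,u}_{\eta n},\qquad\mathsf Y_n=Y^{z,u}_{\eta n},\qquad\mathsf A_n=(\mathsf X_{n+1}-\mathsf X_n)/\delta,\qquad\mathcal G_n=\sigma(\xi^i:i<n).$$

The assumption $H>1/2$ enters through the relations

$$\delta^2N\lesssim\epsilon N^{1-2H},\qquad\delta/\epsilon\lesssim N^{1-2H},\qquad 1/\epsilon\lesssim\gamma^2N\cdot N^{1-2H}. \tag{5.2}$$

Let $a_n$ be the average of $\dot u$ over $[\eta n,\eta(n+1)]$. Then $v_n=h_{n+1}-h_n=\gamma a_n$ and $\eta\sum_{n<N}|a_n|^2\lesssim M^2$.

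Fix a large $\Lambda$, and let $\mathcal K$ be given by Lemma 4.2 for $|w|\le3\Lambda$. Let $\chi:\mathbb R^k\to[0,1]$ be smooth, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Set

$$L=\big\lceil(\log N)^{2/(1-H)}\big\rceil,\qquad d_n=\max_{0\le i\le L}\|h^{n-i}-v_n\mathrm{id}\|,$$

$$\chi_n=\chi(v_n/\Lambda)\,\mathbf 1\{n\ge L,\ d_n\le1\},\qquad w_n=(\gamma,v_n).$$

Thus $\chi_n>0$ means that, over the last $L$ blocks, the control is close to a bounded constant drift. By (2.3),

$$\sum_nd_n^2\lesssim L^3M^2/\epsilon. \tag{5.3}$$

Finally, let

$$G_\gamma(x,a,z)=\tfrac1\gamma\big[F(x,(\gamma,\gamma a),z)-F(x,0,z)+V(x,0)\big].$$

We have $\mathbb EG_\gamma(x,a,Z)=\mathcal V_\gamma(x,a)$. In both regimes, for $|\gamma a|\le2\Lambda$,

$$|G_\gamma|+|\nabla_xG_\gamma|\lesssim\mathcal K(1+|a|),\qquad|\nabla_aG_\gamma|\lesssim\mathcal K. \tag{5.4}$$

We define the remainder $E_n$ by

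$$\mathsf X_n=x_0+\sqrt\epsilon\sum_{j<n}(\Theta_{j+1}-\Theta_j)(\mathsf X_j)+\eta\sum_{j<n}\chi_jG_\gamma(\mathsf X_j,a_j,\theta_jz)+E_n. \tag{5.5}$$

Let $\mathcal A_\eta$ be the set of paths $z$ such that

$$\max_{0\le n<N}\mathcal K(\theta_nz)\le K_N,\qquad\eta\sum_{n<N}\mathcal K(\theta_nz)^4\le C_\Lambda,\qquad\eta\sum_{n<N}\|z^n\|^4\le C. \tag{5.6}$$

By Lemma 4.2 and the ergodic theorem, we can choose the constants, and a sequence $K_N=N^{o(1)}$, so that $\mathbb P(Z\in\mathcal A_\eta)\to1$. Below, $C_M$ denotes a constant that does not depend on $\Lambda$.

**Lemma 5.1.** *Let $\iota>0$ and let $\eta$ be small enough. For all $z\in\mathcal A_\eta$ and $\|u\|_{\mathcal H}\le M$,*

$$\|E\|_{p\text{-var}}+\max_{n<N}\sup_{t\in[n,n+1]}|X^{z,u}_{\eta t}-\mathsf X_n|\le\iota+C_M\Lambda^{p-2}$$

*outside an event of probability at most $\exp(-N^{H-\beta}/\epsilon)$.*

*Proof.* We write $U\prec U'$ if $U\le N^{o(1)}U'$, with a deterministic factor that is uniform in $z,u,n$. By (5.6), $\exp(C\|z^n\|^p)\prec1$ for every $C$. Since $\eta=\delta\gamma$,

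$$
\begin{aligned}
E_{n+1}-E_n={}&\delta(1-\chi_n)\big[\mathsf A_n-F(\mathsf X_n,0,\theta_nz)+V(\mathsf X_n,0)\big]\\
&+\delta\chi_n\big[\mathsf A_n-F(\mathsf X_n,w_n,\theta_nz)\big].
\end{aligned} \tag{5.7}
$$

*Step 1: exceptional blocks.* The set $I=\{n<N:\chi_n<1\}$ is deterministic. By (2.2), $\sum_{n<N}\|h^n\|^2\le C_M\gamma^2N$. Together with (5.2) and (5.3), this gives, for small $\eta$,

$$|I|\le L+\sum_nd_n^2+\Lambda^{-2}\sum_{n<N}|v_n|^2\le C_M\gamma^2N\Lambda^{-2}.$$

Since $\delta\lesssim1/(\gamma N)$, Hölder's inequality and (5.6) yield

$$
\begin{aligned}
\delta\sum_{n\in I}\big(1+\|z^n\|^p+\|h^n\|^p\big)&\le C_M\delta\big[|I|^{1/2}N^{1/2}+|I|^{1-p/2}(\gamma^2N)^{p/2}\big]\\&\le C_M\Lambda^{p-2}.
\end{aligned}
$$

Next, put

$$\Xi=\sum_{n<N}\|\xi^n\|^2\,\mathbf 1\{n\in I\text{ or }\|\xi^n\|>\log N\}.$$

By independence and Fernique's theorem, $\mathbb Ee^{c\Xi}\le2^{|I|+1}$ for some $c>0$. Therefore

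$$\delta\,\Xi\le\iota+C_M\Lambda^{-2} \tag{5.8}$$

outside an event of probability $2e^{-c\iota/\delta}\le2\exp(-c'\iota N^{2H-1}/\epsilon)$.

Assume (5.8). By (2.9) and (4.3), the first line of (5.7) has total variation at most $C\iota+C_M\Lambda^{p-2}$. By (2.9), the oscillation of $X^{z,u}$ over one block is at most $C\delta(\log^2N+M^2/\epsilon+\Xi)$. For small $\eta$ this obeys the same bound, by (5.2).

*Step 2: conditional means.* We claim that, if $\chi_n>0$,

$$\big|\mathbb E[\mathsf A_n\mid\mathcal G_{n-L}]-F(\mathsf X_{n-L},w_n,\theta_nz)\big|\prec\delta+d_n. \tag{5.9}$$

Put $x=\mathsf X_{n-L}$ and define

$$\psi_n=\alpha_{x,w_n,z^n},\qquad \psi_i=P_{x,w_n,z^i}\psi_{i+1}\quad(n-L\le i<n).$$

By Lemma 4.1, $|\nabla\psi_i|\le2K(z^i)K(z^n)\prec1$. On block $i$, the true system is (2.7) with data

$$\big(\delta,\ \mathsf X_i,\ w_n,\ \mathsf Y_i,\ z^i+\xi^i+h^i-v_n\mathrm{id}\big).$$

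We compare it, by Lemma 2.2, with the data $(0,x,w_n,\mathsf Y_i,z^i+\xi^i)$. Integrating over $\xi^i$ gives

$$\big|\mathbb E[\psi_{i+1}(\mathsf Y_{i+1})\mid\mathcal G_i]-\psi_i(\mathsf Y_i)\big|\prec\delta+|\mathsf X_i-x|+d_n .$$

The same bound, with $i=n$, holds for $\mathbb E[\mathsf A_n\mid\mathcal G_n]-\psi_n(\mathsf Y_n)$. By (2.9), $\mathbb E[|\mathsf X_i-x|\mid\mathcal G_{n-L}]\prec\delta$. Summing these $L+1\prec1$ estimates, we find

$$\big|\mathbb E[\mathsf A_n\mid\mathcal G_{n-L}]-\psi_{n-L}(\mathsf Y_{n-L})\big|\prec\delta+d_n .$$

Finally, $\psi_{n-L}=F_L(x,w_n,\theta_nz;\cdot)$ differs from $F$ by at most $K_NN^{-\log N}\prec\delta$. This proves (5.9).

By (5.2) and (5.3), the errors (5.9) contribute to $E$ a total variation

$$\prec\ \delta^2N+\delta\sqrt{N/\epsilon}\ \lesssim\ N^{1/2-H}.$$

*Step 3: fluctuations of the chain.* Let $\mathsf A_n'=\mathsf A_n\mathbf 1\{\|\xi^n\|\le\log N\}$. If $\chi_n>0$, then

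$$|\mathsf A_n'|\prec1,\qquad|\mathsf A_n-\mathsf A'_n|\le C\|\xi^n\|^2\mathbf 1\{\|\xi^n\|>\log N\}.$$

So replacing $\mathsf A_n$ by $\mathsf A_n'$, both in the second line of (5.7) and in (5.9), costs at most $C\delta\,\Xi+o(1)$ in total variation.

Set $\Delta_n=\chi_n(\mathsf A_n'-\mathbb E[\mathsf A'_n\mid\mathcal G_{n-L}])$. Along each residue class modulo $L+1$, these are martingale differences of size $\prec1$. For $l\ge1$, Azuma's inequality and $2\beta>1$ give

$$\mathbb P\Big(\delta\Big|\sum_{j=n}^{n+l-1}\Delta_j\Big|>\iota(\eta l)^\beta\Big)\prec\exp\Big(-\frac{\iota^2\eta^{2\beta}l^{2\beta-1}}{N^{o(1)}\delta^2}\Big)\le\exp\Big(-\frac{N^{2H-2\beta-o(1)}}\epsilon\Big).$$

We take a union bound over the at most $N^2$ pairs $(n,l)$. Outside the resulting event, the partial sums of $\delta\Delta_j$ have $p$-variation at most $C\iota$.

*Step 4: removing the lag.* On the event (5.8), the preceding bounds give $\sum_n|\mathsf X_{n+1}-\mathsf X_n|\prec\delta N+1$. Replacing $\mathsf X_{n-L}$ by $\mathsf X_n$ in $F$ therefore costs

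$$\delta\sum_n\chi_nK_N|\mathsf X_n-\mathsf X_{n-L}|\prec\delta^2N+\delta$$

in total variation, and this tends to zero.

Both $2H-1$ and $2H-2\beta$ exceed $H-\beta$. The lemma follows after renaming $\iota$. ∎

We next average the second sum in (5.5).

**Lemma 5.2.** *Fix $R,C_1,\iota>0$. There are sets $\mathcal A'_\eta\subset\mathcal A_\eta$, with $\mathbb P(Z\in\mathcal A_\eta')\to1$, such that for small $\eta$,*

$$\Big|\eta\sum_{j<n}\big[\chi_jG_\gamma(x_j,a_j,\theta_jz)-\mathcal V_{\gamma_*}(x_j,a_j)\big]\Big|\le\iota+C_M\Lambda^{-1}.$$

*This holds for all $z\in\mathcal A'_\eta$, $\|u\|_{\mathcal H}\le M$, $n\le N$, and all sequences $(x_j)_{j<n}$ bounded by $R$ with $p$-variation at most $C_1$.*

*Proof.* There are $o(N)$ indices with $j<L$ or $d_j>1$. By (5.4), (5.6) and Hölder's inequality, we may replace $\chi_j$ by $\chi(\gamma a_j/\Lambda)$ at a cost $o(1)$. By (3.1) and the bound on $\eta\sum|a_j|^2$,

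$$\eta\sum_{j<n}\big|\chi(\gamma a_j/\Lambda)\mathcal V_\gamma(x_j,a_j)-\mathcal V_{\gamma_*}(x_j,a_j)\big|\le C_M\Lambda^{-1}+o(1).$$

It remains to treat $\hat G_\gamma=\chi(\gamma a/\Lambda)(G_\gamma-\mathcal V_\gamma)$. This function is centered and satisfies (5.4) for all $a$.

Group the indices into cells of $\lfloor\varrho/\eta\rfloor$ steps. Let $\bar x_j$ be the first point of the cell of $j$, and let $\bar a_j$ be the average of $\dot u$ over that cell. Then

$$\eta\sum_j|x_j-\bar x_j|^4\le\varrho\,C_1^4,\qquad\eta\sum_j|a_j-\bar a_j|^2\lesssim\varrho^{2H-1}M^2,\qquad|\bar a_j|\le C_M\varrho^{-1/2}.$$

By (5.4) and (5.6), replacing $(x_j,a_j)$ by $(\bar x_j,\bar a_j)$ costs $O(\varrho^{1/4}+\varrho^{H-1/2})$. We fix $\varrho$ so that this is less than $\iota/2$. The remaining sum is at most

$$\frac C\varrho\max_{n\le N}\ \sup_{|x|\le R,\ |a|\le C_M\varrho^{-1/2}}\Big|\eta\sum_{j<n}\hat G_\gamma(x,a,\theta_jz)\Big|. \tag{5.10}$$

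Now

$$G_\gamma(x,a,z)=\int_0^1\nabla_wF\big(x,t\gamma(1,a),z\big)(1,a)\,dt+V(x,0)/\gamma ,$$

and the last term vanishes in Regime 1. So $\hat G$ is continuous in $(\gamma,x,a)$ on a compact set, which includes $\gamma=0$ in Regime 1, and its supremum there is $O(\mathcal K)$. By the ergodic theorem in the space of continuous functions on this set, (5.10) tends to zero in probability for $z=Z$. We let $\mathcal A'_\eta$ be the subset of $\mathcal A_\eta$ on which it is less than $\iota/4$. ∎

To measure how far a path is from solving (3.3), put

$$\mathcal R(\phi,u)=\sup_{t\le T}\Big|\phi_t-x_0-\int_0^t\mathcal V_{\gamma_*}(\phi_s,\dot u_s)ds\Big| .$$

**Proposition 5.1.** *Let $\epsilon\to0$. For all $M,\iota_0>0$ there are sets $\mathcal A''_\eta$, with $\mathbb P(Z\in\mathcal A''_\eta)\to1$, such that for small $\eta$,*

$$\sup_{z\in\mathcal A''_\eta}\ \sup_{\|u\|_{\mathcal H}\le M}\mathbb P\big(\mathcal R(X^{z,u},u)>\iota_0\big)\le\exp(-N^{H-\beta}/\epsilon).$$

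*Proof.* By (3.1), there is $R=R(M)$ such that $|x_0|+\eta\sum_{j<N}\sup_x|\mathcal V_{\gamma_*}(x,a_j)|\le R-1$. Let $\iota<1/5$, and choose $\Lambda$ so that the terms involving $\Lambda$ in Lemmas 5.1 and 5.2 are less than $\iota$.

We require $z\in\mathcal A_\eta$ and $[\Theta]_R\le\epsilon^{-1/4}$. By Lemma 4.3(i), this holds with probability tending to one. We work on the event of Lemma 5.1. Let $n_*$ be the first index with $|\mathsf X_n|>R$, or $N$ if there is none.

Consider (5.5) for $n\le n_*$. The second sum has total variation at most $C(\Lambda,M)$, by (5.4) and (5.6). The first has $p$-variation at most $C\epsilon^{1/4}(1+\|\mathsf X\|_{p\text{-var}})$, by (2.10). For small $\epsilon$ it follows that $\|\mathsf X\|_{p\text{-var}}\le C_1(\Lambda,M)$, and that the first sum is $o(1)$.

We now also require $z\in\mathcal A'_\eta$, for this $C_1$. Then

$$\Big|\mathsf X_n-x_0-\eta\sum_{j<n}\mathcal V_{\gamma_*}(\mathsf X_j,a_j)\Big|\le5\iota,\qquad n\le n_*.$$

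In particular $|\mathsf X_{n_*}|<R$, so $n_*=N$.

On each block, $X^{z,u}$ is within $2\iota$ of $\mathsf X_j$. By (2.4), the step function $(a_j)$ tends to $\dot u$ in $L^2$, uniformly in $u$. Since $\mathcal V_{\gamma_*}$ is continuous with linear growth, $\mathcal R(X^{z,u},u)\le\iota_0$ for small $\eta$, provided $\iota$ was chosen small in terms of $M$ and $\iota_0$. ∎

*Proof of Theorem 3.1.* Take $\epsilon=1$, $u=0$ and $z=Z$. Then neither $E$ nor the sum in Lemma 5.2 depends on $\Lambda$, so the terms involving $\Lambda$ can be dropped. By Lemma 5.1, $\|E\|_{p\text{-var}}\to0$ in probability. It also shows that we may replace $X$ by the linear interpolation $X^\eta$ of $(\mathsf X_n)$.

Fix $R$ and stop at $n_*$ as above. Apply (2.10) to (5.5) on time intervals of length $\ell$ with $C[\Theta]_R\,\ell^\beta\le1/2$. Since $[\Theta]_R$ is tight, so is the $p$-variation of the stopped path.

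By Lemma 4.3(ii) and (2.10), the first sum in (5.5) is uniformly close, in probability, to

$$\sum_{j<n}\mathcal Q_H(\mathsf X_j)\big(B^H_{\eta(j+1)}-B^H_{\eta j}\big).$$

This differs from $\int_0^{\eta n}\mathcal Q_H(X^\eta)dB^H$ by $O(\eta^{2\beta-1}\|B^H\|_{C^\beta}\|\mathsf X\|_{p\text{-var}})$. By Lemma 5.2, the second sum is uniformly close to $\int_0^{\eta n}\bar c_H(X^\eta)ds$. Thus, up to time $\eta n_*$,

$$X^\eta_t=x_0+\int_0^t\bar c_H(X^\eta_s)ds+\int_0^t\mathcal Q_H(X^\eta_s)dB^H_s+E'_t ,$$

where $E'\to0$ uniformly in probability and $\|E'\|_{p\text{-var}}$ is tight.

By interpolation, $E'\to0$ in $p'$-variation for $p'\in(p,2)$. The solution of a Young equation depends continuously on its driver, here $(t,B^H,E')$. Hence $X^\eta-\bar X\to0$ in probability, uniformly up to time $\eta n_*$. Letting $R\to\infty$ completes the proof. ∎

## 6 Proof of the Large Deviation Principle

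### 6.1 Compactness of sublevel sets

**Lemma 6.1.** *Let $\phi^{(n)}$ be continuous paths, and suppose that $\|u^{(n)}\|_{\mathcal H}\le M$ and $\mathcal R(\phi^{(n)},u^{(n)})\to0$. Along a subsequence, $\phi^{(n)}\to\phi$ uniformly and $u^{(n)}\to u$ weakly in $\mathcal H$, where $(\phi,u)$ satisfies (3.3).*

*Proof.* Along a subsequence $u^{(n)}\to u$ weakly, and then $\dot u^{(n)}\to\dot u$ in $L^2[0,T]$ by (2.4). By (3.1), the integrals in $\mathcal R$ are uniformly $\frac12$-Hölder. So $\phi^{(n)}$ converges uniformly along a further subsequence. We pass to the limit using the continuity and linear growth of $\mathcal V_{\gamma_*}$. ∎

The norm is weakly lower semicontinuous, so Lemma 6.1 shows that the sublevel sets of $S_{x_0}$ are compact.

### 6.2 The upper bound

Let $\mathcal C$ be closed and $M^2/2<\inf_{\mathcal C}S_{x_0}$. By Lemma 6.1, there is $\iota_0>0$ such that $\mathcal R(\phi,u)>\iota_0$ for all $\phi\in\mathcal C$ and $\|u\|_{\mathcal H}\le M$. Take $\mathcal A''_\eta$ from Proposition 5.1.

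By (2.5) and Lemma 2.1(ii), outside an event of probability $e^{-M^2/(2\epsilon)}$ we can write $Z=z+h$, with $z\in\mathcal A''_\eta$ and $\|h\|_{\mathcal H}\le M/\sqrt\epsilon$. Recall that $\xi$ is independent of $Z$. Given such a value of $Z$, the process $X$ therefore has the law of $X^{z,u}$, where $u$ is defined by (5.1). Hence

$$\mathbb P(X\in\mathcal C)\le e^{-M^2/(2\epsilon)}+\exp(-N^{H-\beta}/\epsilon).$$

This proves Theorem 3.2(i).

### 6.3 The lower bound

Let $\phi$ be the unique solution of (3.3) for the control $u$. Let $\mathbb P^u$ be the law of $B^H+u/\sqrt\epsilon$. By the Cameron–Martin theorem, its relative entropy with respect to the law of $B^H$ is $\|u\|^2_{\mathcal H}/(2\epsilon)$.

By Proposition 5.1, $\mathcal R(X,u)\to0$ in $\mathbb P^u$-probability. Lemma 6.1 and uniqueness then give $\mathbb P^u(X\in\mathcal U)\to1$. The entropy inequality

$$\mathbb P^u(X\in\mathcal U)\,\log\frac1{\mathbb P(X\in\mathcal U)}\le\frac{\|u\|^2_{\mathcal H}}{2\epsilon}+\log2$$

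yields the bound in Theorem 3.2(ii).

By Grönwall's lemma, (3.3) has a unique solution whenever $t\mapsto\sup_x|\nabla_x\mathcal V_{\gamma_*}(x,\dot u_t)|$ is integrable on $[0,T]$. This is so for bounded $\dot u$, by Proposition 3.1. In Regime 1 the supremum is $O(1+|\dot u_t|)$. In Regime 2 under Condition 4 it is $O(1+|\dot u_t|^2)$, by Lemma A.1. Since $\dot u\in L^2[0,T]$, in these two cases (ii) applies to every $u\in\mathcal H$. This proves (iii) and completes the proof of Theorem 3.2. ∎

## 7 Comparison to the case $H=1/2$

Let $\sigma$ and $\tau$ be constant, and fix $x$. For $H=1/2$, let $\mathcal L$ be the generator of the frozen fast motion and $\mu$ its invariant measure. A bar denotes integration with respect to $\mu$. Let $\Psi$ solve $\mathcal L\Psi=\bar b-b$, and put $Q=\sigma+\nabla\Psi\,\tau$. The classical effective diffusivity is $\overline{QQ^T}$ [2, 24, 27]. For $H>1/2$, its role is played by $\mathcal Q_H\mathcal Q_H^T$.

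**Proposition 7.1.** *If $\sigma$ and $\tau$ are constant, then $\mathcal Q_H(x)\to\bar Q(x)$ as $H\downarrow1/2$.*

*Proof.* We use the splitting in the proof of Lemma A.1, whose constants can be chosen independent of $H\in[1/2,3/4]$. We replace $A$ by $A-\sigma B$, which has the same mean. The equations then make sense for every continuous driver.

For $\lambda=0$ and $|v|\le1$, the contraction (A.1) is uniform in $z$ and $H$. So are the bounds on $\alpha$, and on the first two $v$-derivatives of $P$ and $\alpha$. As in Lemma 4.2, $\mathbb E[A_{n+1}-A_n]$ converges to $V$ uniformly in $H$, and $\nabla^2_vV$ is uniformly bounded.

For fixed $n$, this expectation is that of a bounded continuous functional of $B|_{[0,n+1]}$, so it is continuous in $H$. Hence $V$, and therefore $\nabla_vV$, is continuous in $H$ on $[1/2,3/4]$.

For $H=1/2$, let $\mu^v$ be the invariant measure of $\mathcal L+(\tau v)\cdot\nabla$. Then

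$$V(x,(0,v))=\sigma v+\int b\,d\mu^v=\bar b+\sigma v+\int\nabla\Psi\,\tau v\,d\mu^v .$$

The derivative at $v=0$ is $\bar Q$. ∎

We have $\bar Q\bar Q^T\ne\overline{QQ^T}$ unless $Q$ is constant in $y$. The discontinuity found in [12] requires a noise coefficient that depends on the fast variable. With a fractional fast motion, it occurs already for additive noise.

**Remark 3.** Consider (1.2) with $m=k=1$, $\sigma=1$, $c=0$ and $b=-U'(y)$, where $U$ is even, periodic and not constant. Then $Q=e^{2U}/\int_0^1e^{2U}$, and

$$\bar Q=\overline{Q^2}=D:=\Big(\int_0^1e^{2U}dy\int_0^1e^{-2U}dy\Big)^{-1}<1 .$$

At $H=1/2$ the effective diffusivity is the Lifson–Jackson constant $D$ [21], and it equals the mobility $\bar Q$. This is Einstein's relation. For $H>1/2$ the effective diffusivity is the square of the mobility $\mathcal Q_H$, and it tends to $D^2$ as $H\downarrow1/2$.

## 8 Conclusions and future work

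We have shown that the response function $V$ determines both the homogenized limit and the large deviations of (1.1). Neither a generator nor a contraction property of the fast motion is needed. Four questions are not settled here.

First, in Regime 2 without Condition 4, we do not know whether (3.3) has a unique solution for every control of finite energy. This is the only obstacle to the full LDP in that case. Second, we have not treated $\gamma\to\infty$, where a zero-noise limit of the fast dynamics enters.

Third, if $\mathcal Q_H\equiv0$, the limit (3.2) is deterministic. We expect higher derivatives of $V$ to govern the fluctuations at a finer scale, in competition with the diffusive fluctuations of the chain. Finally, the proofs use $H>1/2$ in Lemma 2.1 and in (5.2), and the compactness of $\mathcal Y$ in Lemma 4.1. Removing either assumption requires new arguments.

## A Appendix

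**Lemma A.1.** *Under Condition 4, for each fixed $\lambda$, we have $|\nabla_xV(x,(\lambda,v))|\lesssim1+|v|^2$.*

*Proof.* In case (i), the frozen process $Y$ does not depend on $x$. So $\nabla_xV$ is the response function associated with $\nabla_xb,\nabla_xc,\nabla_x\sigma$, and it is $O(1+|v|)$ by Proposition 3.1.

In case (iii), change the frozen fast variable to $\int_0^y\tau(x,s)^{-1}ds\big/\int_0^1\tau(x,s)^{-1}ds$. This leaves $V$ unchanged and reduces the problem to case (ii).

In case (ii) we use a simpler splitting of the noise. Let $\vartheta$ be a smooth nondecreasing function on $[0,1]$, with $\vartheta(0)=0$, $\vartheta(1)=1$ and $\dot\vartheta$ supported in $(1-\varrho,1)$. Let $\xi$ now have the blocks $\kappa'\zeta_n\vartheta$, where the $\zeta_n$ are independent standard Gaussian vectors in $\mathbb R^k$.

We have $\|h\|_{\mathcal H}\lesssim\|\dot h\|_{W^{1,2}(\mathbb R)}$, with a constant that is bounded for $H\in[1/2,3/4]$. For small $\kappa'$, the Cameron–Martin unit ball of $\xi$ is thus contained in that of $\mathcal H$. Hence $B=\xi+Z$ as before. We define $P$ and $\alpha$ with this $\xi$, and (4.1) remains valid.

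Put $\mathsf m(\omega)=1+|v|+\|\omega\|^p$. Since $\tau$ does not depend on $y$, the derivatives of $Y$ solve linear equations with bounded coefficients. The derivatives in $y$, $v$ and $\zeta$ are uniformly bounded, while $\nabla_xY$ and $\nabla_\zeta\nabla_xY$ are $O(\mathsf m(\omega))$. Moreover,

$$\nabla_\zeta Y_1=\kappa'\int_0^1J_1J_s^{-1}\tau\,d\vartheta_s=\kappa'(I+O(\varrho))\tau .$$

Write $\zeta=\zeta'+\tau^+\zeta''$, with $\zeta'\in\ker\tau$ and $\zeta''=\tau\zeta$. For small $\varrho$, the map $\zeta''\mapsto Y_1$ is a bi-Lipschitz diffeomorphism of $\mathbb R^d$, uniformly in all the other variables. The image of a fixed ball therefore covers the torus, and $Y_1$ has a density on $\mathcal Y$ bounded below by some $\rho>0$. Together with a Gaussian integration by parts in $\zeta''$, this gives, for all $z$ and $v$,

$$\operatorname{osc}P_{x,w,z}\varphi\le(1-\rho)\operatorname{osc}\varphi,\qquad|\nabla_xP_{x,w,z}\varphi|\lesssim\mathsf m(z)\operatorname{osc}\varphi. \tag{A.1}$$

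By (2.9), $|\alpha|\lesssim\mathsf m(z)$. On each of the $O(\mathsf m(\omega))$ intervals used for Lemma 2.2, the increment of $\nabla_xA$ is $O(\mathsf m(\omega))$. Hence $|\nabla_x\alpha|\lesssim\mathsf m(z)^2$. Leibniz' rule now gives

$$|\nabla_xF_n|\lesssim\mathsf m(z^0)^2+\sum_{i=1}^n(1-\rho)^{i-1}\mathsf m(z^{-i})\,\mathsf m(z^0).$$

Taking expectations and letting $n\to\infty$ proves the lemma. ∎
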